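\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sq}{sq}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}

\title[Scott sentences of free structures]{On optimal Scott sentences of free algebraic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Scott sentence for a countable structure is a sentence of $\mc{L}_{\omega_1\omega}$ which determines it up to isomorphism among countable structures. Every finitely generated structure has a $\Sigma^0_3$ Scott sentence, and the free group of countably infinite rank has a $\Pi^0_4$ Scott sentence. We show that there is no such bound for free structures in general. There is a variety, defined by finitely many identities in one binary operation, whose free algebra of countably infinite rank is computable, has Scott rank $\ck+1$, and has a $\Sigma^1_1$ $m$-complete index set. Some computable copy of this algebra has no hyperarithmetic basis. Such examples can also be obtained by adding one operation to a free group or to a polynomial ring. Finally, for every countable $\alpha\geq1$ there is a free algebra whose optimal Scott sentence is $\Pi^0_{\alpha+2}$.
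\end{abstract}

\maketitle

\section{Introduction}

A countable structure can always be described by a single sentence of the logic $\mc{L}_{\omega_1\omega}$, and the number of quantifier alternations that this takes measures how hard the structure is to recognize. In this paper we ask how hard it is to recognize a free structure. Let $V$ be a \emph{variety}, that is, a class of algebras defined by identities, and let $\mc{F}_V$ be its free algebra of countably infinite rank. By definition, a countable algebra in $V$ is isomorphic to $\mc{F}_V$ when
\begin{quote}\itshape
there is an infinite set $X$ which generates the algebra, and distinct elements of $X$ satisfy only those equations which are identities of $V$.
\end{quote}
This quantifies over a set, so it is not a sentence of $\mc{L}_{\omega_1\omega}$. In familiar cases, a structure theorem lets us trade the set quantifier for a few quantifiers over elements. For example, by Pontryagin's criterion, a countable torsion-free abelian group is free exactly when
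\begin{quote}\itshape
for all $x_1,\ldots,x_n$, there are $y_1,\ldots,y_m$ whose span contains each $x_i$, such that for all $z$, all primes $p$, and all integers $r_1,\ldots,r_m$ not all divisible by $p$, we have $r_1y_1+\cdots+r_my_m\neq pz$.
\end{quote}
This sentence has three alternating blocks of quantifiers, the first of them universal, and so it is $\Pi^0_3$. The free group of infinite rank needs a $\Pi^0_4$ sentence. Free algebras of finite rank, in any variety, have $\Sigma^0_3$ descriptions.

One might hope for a criterion of this kind in every variety, or at least in every variety given by finitely many identities. Our main result is that this fails as badly as possible. We give a finite set of identities, in one binary operation, whose free algebra is computable and yet is as hard to describe as any computable structure.

The paper has two parts. In the first, we study a system of identities, indexed by a tree, under which a certain element belongs to a basis if and only if the tree has an infinite path. In the second, we show that any decidable equational theory can be made finitely axiomatized in a way which keeps control of bases.

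\subsection{Scott sentences}

The formulas of $\mc{L}_{\omega_1\omega}$ are built using countable conjunctions and disjunctions and finite strings of quantifiers. The $\Sigma^0_0$ and $\Pi^0_0$ formulas are the finitary quantifier-free ones. For $\alpha\geq1$, a $\Sigma^0_\alpha$ formula is a countable disjunction of formulas $\exists\bar z\,\psi$, where each $\psi$ is $\Pi^0_\beta$ for some $\beta<\alpha$. The $\Pi^0_\alpha$ formulas are defined dually. See \cite{AK} for details.

A \emph{Scott sentence} for a countable structure $\mc{A}$ is a sentence whose only countable model, up to isomorphism, is $\mc{A}$. A $\Pi^0_\alpha$ Scott sentence is \emph{optimal} if $\mc{A}$ has no $\Sigma^0_\alpha$ Scott sentence. The \emph{Scott rank} of $\mc{A}$ is the least $\alpha$ such that $\mc{A}$ has a $\Pi^0_{\alpha+1}$ Scott sentence. We use the following two results.

\begin{theorem}[Montalb\'an \cite{Mo}; see also \cite{AGHT,HT}]\label{montalban}
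Let $\mc{A}$ be a countable structure and $\alpha\geq1$ a countable ordinal.
\begin{enumerate}
\item $\mc{A}$ has a $\Pi^0_{\alpha+1}$ Scott sentence if and only if the automorphism orbit of every tuple is $\Sigma^0_\alpha$-definable.
\item $\mc{A}$ has a $\Sigma^0_{\alpha+2}$ Scott sentence if and only if, for some tuple $\bar c$, every automorphism orbit of $(\mc{A},\bar c)$ is $\Sigma^0_\alpha$-definable in $(\mc{A},\bar c)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Nadel \cite{Na}; see also \cite{HT}]\label{nadel}
Every computable structure has a $\Pi^0_{\ck+2}$ Scott sentence, where $\ck$ is the least non-computable ordinal.
\end{theorem}

\subsection{Index set complexity}\label{index sets}

The \emph{index set} $I(\mc{A})$ consists of the indices of the computable copies of $\mc{A}$. If $\mc{A}$ is computable, then $I(\mc{A})$ is $\Sigma^1_1$, since one can ask whether there is an isomorphism. If $\mc{A}$ has a computable Scott sentence, then $I(\mc{A})$ is hyperarithmetic. So when $I(\mc{A})$ is $\Sigma^1_1$ $m$-complete, there is no simpler way to recognize $\mc{A}$ than to search for an isomorphism.

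We fix a standard uniformly computable sequence of nonempty trees $T_e\subseteq\omega^{<\omega}$, and write $[T_e]$ for the set of infinite paths through $T_e$. We use the following classical facts (see \cite{Sa}). Every $\Pi^0_1$ class in $\omega^\omega$ is $[T_e]$ for some $e$. The set $\{e:[T_e]\neq\varnothing\}$ is $\Sigma^1_1$ $m$-complete. The ranks of the well-founded $T_e$ are unbounded in $\ck$. Some $[T_e]$ is nonempty but has no hyperarithmetic member.

\subsection{Summary of prior results}

Knight and Saraph \cite{KS} observed that finitely generated structures have $\Sigma^0_3$ Scott sentences. Harrison-Trainor and Ho \cite{HH} determined when this bound is attained, and constructed a group which attains it.

For free structures of infinite rank, the known results treat one variety at a time. The infinite-dimensional $\mathbb{Q}$-vector space has an optimal $\Pi^0_3$ Scott sentence \cite{CHKM}. Carson et al.\ \cite{Ca} showed that the free group of infinite rank has a $\Pi^0_4$ Scott sentence and that each of its computable copies has a $\Pi^0_2$ basis. McCoy and Wallbaum \cite{MW} showed that both bounds are sharp. We know of no earlier example of a free algebra with no $\Pi^0_4$ Scott sentence. On the other hand, upper bounds can be hard to find. Harrison-Trainor \cite[Question 5.1]{HT} asks for the Scott complexity of the field $\mathbb{Q}(x_1,x_2,\ldots)$, and R.~Miller \cite{Mi} raised the problem of computing a generating transcendence basis in such a field.

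The first computable structure of Scott rank $\ck+1$ was Harrison's linear order \cite{Ha}. The closest precedent that we know for a finitely described example is due to Khoussainov and Minnes \cite{KM}, who showed that structures presented by finite automata can have this rank.

\subsection{New results}

We say that a variety is \emph{computable} if its language is computable and its set of identities is decidable. Then $\mc{F}_V$ has a computable copy with a computable basis.

\begin{theorem}\label{main}
There is a finitely axiomatized computable variety $V$, in the language of one binary operation, such that:
\begin{enumerate}
\item $I(\mc{F}_V)$ is $\Sigma^1_1$ $m$-complete;
\item $\mc{F}_V$ has an optimal $\Pi^0_{\ck+2}$ Scott sentence, and so has Scott rank $\ck+1$;
\item for each nonempty $\Pi^0_1$ class $P\subseteq\omega^\omega$ there is a computable copy of $\mc{F}_V$ such that an oracle computes a basis of this copy if and only if it computes a member of $P$.
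\end{enumerate}
\end{theorem}

\noindent In particular, $\mc{F}_V$ has no computable Scott sentence, and some computable copy of it has no hyperarithmetic basis. The same behavior occurs in the presence of classical algebraic structure.

\begin{theorem}\label{over W}
Let $W$ be a nontrivial computable variety in a finite language. There is a finitely axiomatized computable variety $V$, in the language of $W$ together with one new binary operation, which satisfies \textup{(1)--(3)} of Theorem \ref{main} and for which $\mc{F}_V$ is an expansion of $\mc{F}_W$.
\end{theorem}

\noindent So $\mc{F}_V$ may be taken to be the free group, or the ring $\mathbb{Z}[x_1,x_2,\ldots]$, with one extra operation. Theorem \ref{main} is the case in which $W$ is the variety of sets. We also find free algebras throughout the hierarchy.

\begin{theorem}\label{levels}
For every countable ordinal $\alpha\geq1$ there is a variety $V$ such that $\mc{F}_V$ has an optimal $\Pi^0_{\alpha+2}$ Scott sentence. If $\alpha$ is infinite and computable, then $V$ can be taken to be computable and finitely axiomatized in the language of one binary operation.
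\end{theorem}

The idea behind the proofs can be seen in the identities
\begin{align*}
f_1(f_2(x,y))&=x, & f_2(f_1(x),f_3(x,y))&=x,\\
f_3(f_2(x,y),f_4(x,y,z))&=y, & f_4(f_1(x),f_3(x,y),f_5(x,y,z))&=y,\quad\ldots
\end{align*}
If this list goes on forever and $x_0,x_1,\ldots$ is a basis, then so is
\[ f_1(x_0),\quad f_3(x_0,x_1),\quad f_5(x_0,x_1,x_2),\quad\ldots. \]
In Section \ref{general} we let the list branch along a tree, and show that if the tree has large rank, then $f_1(x_0)$ is hard to tell apart from a basis element. In Section \ref{trees} we show that, when no other identities are imposed, any basis containing $f_1(x_0)$ yields a path through the tree. In Section \ref{finite} we pass to finitely many identities and prove Theorems \ref{main} and \ref{over W}. Theorem \ref{levels} is proved in Section \ref{other levels}.

\subsection{Open questions}

Our varieties are built for the purpose, and we do not settle the question about $\mathbb{Q}(x_1,x_2,\ldots)$ or its analogue for commutative rings. Our results do show that a positive answer to the following question cannot be derived from freeness and finite axiomatizability alone.

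\begin{question}
Does $\mathbb{Z}[x_1,x_2,\ldots]$ have a computable Scott sentence?
\end{question}

It is also natural to ask whether the extra operation in Theorem \ref{over W} can be replaced by a group word. The methods used by Ivanov and Storozhev \cite{IS} to build non-Hopfian relatively free groups may be relevant.

\begin{question}
Is there a computable variety of groups whose free group of countably infinite rank has no computable Scott sentence?
\end{question}

All of our examples have successor Scott rank.

\begin{question}
Can the Scott rank of $\mc{F}_V$ be a limit ordinal?
\end{question}

\section{General theory}\label{general}

Throughout, languages are countable, algebras are nonempty, and varieties are nontrivial, meaning that they contain an algebra with more than one element. A \emph{basis} of an algebra in $V$ is a generating set $X$ such that every map from $X$ to an algebra in $V$ extends to a homomorphism. By nontriviality, no member of a basis is generated by the others. It follows that every basis of $\mc{F}_V$ is countably infinite, and any bijection between two bases extends to an automorphism. An element of $\mc{F}_V$ is \emph{primitive} if it belongs to a basis. Thus the primitive elements form a single orbit.

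We do not distinguish between a variety and the one obtained by adding symbols for some of its terms, where a term with constant value may be named by a constant symbol. Doing so does not change the bases, the automorphisms, or the complexity of the orbits.

A \emph{tree} is a nonempty set $T\subseteq\omega^{<\omega}$ closed under initial segments. If an infinite path of $T$ passes through $\sigma$, we put $\rk(\sigma)=\infty$. Otherwise $\rk(\sigma)$ is the least ordinal greater than the ranks of all children of $\sigma$. For a node or a tuple, the superscript $-$ means that the last entry is deleted. Let
\[ k(n)=\lfloor n/2\rfloor+1. \]

\begin{definition}\label{system}
Let $T$ be a tree and $V$ a variety. Suppose that for each nonempty $\sigma\in T$ we are given a term $f_\sigma$ in $k(|\sigma|)$ variables. Define a tuple $\pi_\sigma$ of $k(|\sigma|-1)$ terms in the same variables by
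\[
\pi_\sigma(\bar x)=
\begin{cases}
(f_\sigma(\bar x)) & \text{if }|\sigma|\leq2,\\
(\pi_{\sigma^{--}}(\bar x^-),\,f_\sigma(\bar x)) & \text{if }|\sigma|\geq3.
\end{cases}
\]
The terms $f_\sigma$ form a \emph{$T$-system} if $V$ satisfies the identities
\begin{equation}\label{ladder}
\pi_{\sigma^-}(\pi_\sigma(\bar x))=\bar x^-\qquad(\sigma\in T,\ |\sigma|\geq2).
\end{equation}
\end{definition}

\noindent For the next three results, fix a $T$-system in $V$ and a basis $X=\{x_0,x_1,\ldots\}$ of $\mc{F}_V$.

\begin{lemma}\label{path}
Let $\sigma_1\subset\sigma_2\subset\cdots$ be a path through $T$, with $|\sigma_i|=i$. Then $x_n\mapsto y_n=f_{\sigma_{2n+1}}(x_0,\ldots,x_n)$ defines an automorphism of $\mc{F}_V$. In particular, $f_{\sigma_1}(x_0)$ is primitive.
\end{lemma}

\begin{proof}
Let $z_n=f_{\sigma_{2n+2}}(x_0,\ldots,x_{n+1})$. Write $\pi_i$ for $\pi_{\sigma_i}$, write $\bar x_n$ for $(x_0,\ldots,x_n)$, and similarly for $y$ and $z$. By the definition of $\pi_i$, we have $\bar y_n=\pi_{2n+1}(\bar x_n)$ and $\bar z_n=\pi_{2n+2}(\bar x_{n+1})$. Let $\varphi$ and $\psi$ be the endomorphisms with $\varphi(x_n)=y_n$ and $\psi(x_n)=z_n$. By \eqref{ladder},
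\begin{align*}
\varphi(\psi(\bar x_n))&=\pi_{2n+2}(\bar y_{n+1})=\pi_{2n+2}(\pi_{2n+3}(\bar x_{n+1}))=\bar x_n,\\
\psi(\varphi(\bar x_n))&=\pi_{2n+1}(\bar z_n)=\pi_{2n+1}(\pi_{2n+2}(\bar x_{n+1}))=\bar x_n.
\end{align*}
So $\psi$ is the inverse of $\varphi$.
\end{proof}

\begin{definition}
A $T$-system is \emph{strict} if $f_{\la e\ra}(x_0)$ is not primitive whenever $\la e\ra\in T$ and $\rk(\la e\ra)<\infty$.

It is \emph{faithful at $\sigma$} if, whenever $s(\pi_\sigma(\bar v),\bar p)=t(\pi_\sigma(\bar v),\bar p)$ is an identity of $V$ in the distinct variables $\bar v\bar p$, the equation $s=t$ is itself an identity of $V$. It is \emph{faithful} if it is faithful at every nonempty $\sigma\in T$.
\end{definition}

\noindent Strictness does not depend on the choice of the primitive element $x_0$. A system is always faithful at a node $\sigma$ which has a child $\tau$: substitute $\pi_\tau(\bar u,w)$ for $\bar v$ and use \eqref{ladder}. Faithfulness at the leaves will be needed only for the finite levels of Theorem \ref{levels}.

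Write $\bar a\leq_\beta\bar b$ if every $\Pi^0_\beta$ formula true of $\bar a$ is true of $\bar b$.

\begin{lemma}\label{bf}
Let $\sigma\in T$ be nonempty, with $\rk(\sigma)\geq1+\beta$. Let $\bar u\bar p$ and $\bar v\bar p$ each be a tuple of distinct elements of $X$, where $|\bar u|=k(|\sigma|-1)$ and $|\bar v|=k(|\sigma|)$. Then
\[ \bar u\bar p\leq_\beta\pi_\sigma(\bar v)\bar p. \]
If the system is faithful, it is enough to assume that $\rk(\sigma)\geq\beta$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. If $\beta=0$, then under either hypothesis the system is faithful at $\sigma$. So the equations true of either tuple are exactly the identities of $V$.

Let $\beta>0$. Suppose that $\exists\bar z\,\psi$ is true of $\pi_\sigma(\bar v)\bar p$, where $\psi$ is $\Pi^0_\gamma$ and $\gamma<\beta$. We must show that it is true of $\bar u\bar p$. Write the witnesses as terms $\bar t(\bar v,\bar p,\bar q)$, where $\bar v\bar p\bar q$ is a tuple of distinct elements of $X$. Then
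\begin{equation}\label{witness}
\psi\big(\pi_\sigma(\bar v),\bar p,\bar t(\bar v,\bar p,\bar q)\big)
\end{equation}
is a $\Pi^0_\gamma$ property of $\bar v\bar p\bar q$. After moving $\bar u$ by a permutation of $X$ which fixes $\bar p$, we may assume that $\bar u$ is disjoint from $\bar q$. Choose $w\in X$ outside $\bar u\bar p\bar q$.

Choose a child $\tau$ of $\sigma$ with $\rk(\tau)\geq1+\gamma$, or with $\rk(\tau)\geq\gamma$ in the faithful case. By the induction hypothesis, $\bar v\bar p\bar q\leq_\gamma\pi_\tau(\bar u,w)\bar p\bar q$. So \eqref{witness} remains true with $\pi_\tau(\bar u,w)$ in place of $\bar v$. Since $\pi_\sigma(\pi_\tau(\bar u,w))=\bar u$, the formula $\exists\bar z\,\psi$ is true of $\bar u\bar p$.
\end{proof}

\begin{theorem}\label{lower}
Suppose that the $T$-system is strict. Let $\alpha\geq1$ be a countable ordinal such that for each $\beta<\alpha$ there is $\la e\ra\in T$ with $1+\beta\leq\rk(\la e\ra)<\infty$. Then $\mc{F}_V$ has no $\Sigma^0_{\alpha+2}$ Scott sentence. If the system is also faithful, then $1+\beta$ may be replaced by $\beta$.
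\end{theorem}

\begin{proof}
Suppose that there is such a sentence, and take $\bar c$ as in Theorem \ref{montalban}(2). Write $\bar c$ as terms in a tuple $\bar p$ of distinct elements of $X$, and choose $x\in X$ outside $\bar p$. The orbit of $x$ over $\bar c$ has a $\Sigma^0_\alpha$ definition. So $x$ satisfies a formula $\exists\bar z\,\psi(x,\bar z,\bar c)$, with $\psi$ a $\Pi^0_\beta$ formula and $\beta<\alpha$, all of whose solutions are primitive.

After enlarging $\bar p$ within $X\setminus\{x\}$, we can write the witnesses as terms in $x$ and $\bar p$. Substituting these terms into $\psi$ gives a $\Pi^0_\beta$ formula $\chi$ such that $\chi(x,\bar p)$ holds and every $y$ with $\chi(y,\bar p)$ is primitive. Choose $e$ for this $\beta$. By Lemma \ref{bf}, $x\bar p\leq_\beta f_{\la e\ra}(x)\bar p$. So $f_{\la e\ra}(x)$ is primitive, contradicting strictness.
\end{proof}

Strictness is preserved by the following kind of expansion.

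\begin{definition}
Let $V'$ be a variety whose language contains that of $V$, and whose algebras have their reducts in $V$. We say that $V'$ is a \emph{free expansion} of $V$ if the reduct of $\mc{F}_{V'}$ is free in $V$ and some $V'$-basis of $\mc{F}_{V'}$ is contained in a $V$-basis.
\end{definition}

\noindent By applying automorphisms, we see that every $V'$-basis is then contained in a $V$-basis. So a free expansion of a free expansion is again a free expansion.

\begin{lemma}\label{preserve}
A strict $T$-system in $V$ is also strict in any free expansion $V'$ of $V$.
\end{lemma}

\begin{proof}
If $x$ and $f_{\la e\ra}(x)$ are both primitive in $\mc{F}_{V'}$, then both are primitive in its reduct, which is a copy of $\mc{F}_V$. Hence $\rk(\la e\ra)=\infty$.
\end{proof}

\section{Varieties built from trees}\label{trees}

In this section we first give a method for building free expansions (Section \ref{atoms}), and then use it to construct strict systems (Section \ref{strict}).

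\subsection{Adding operations to a free algebra}\label{atoms}

Let $V$ be a variety in the language $L$, and let $L'$ be a set of new operation symbols. We build sets $A_0\subseteq A_1\subseteq\cdots$ and algebras $\mc{B}_0\subseteq\mc{B}_1\subseteq\cdots$, where $\mc{B}_n$ is free in $V$ with basis $A_n$. Let $A_0$ be a countably infinite set. To form $A_{n+1}$, add a new element $g\la\bar b\ra$ for each $g\in L'$ and each tuple $\bar b$ from $\mc{B}_n$ of the appropriate length, unless this element was added earlier.

The union $\mc{B}=\bigcup_n\mc{B}_n$ is free in $V$ with basis $A=\bigcup_nA_n$. We call the members of $A$ \emph{atoms}. The \emph{height} of an element or tuple is the least $n$ such that it lies in $\mc{B}_n$. Since $A\cap\mc{B}_n=A_n$, the atom $g\la\bar b\ra$ has greater height than $\bar b$. It also determines $g$ and $\bar b$.

If $V$ and $L'$ are computable, then so is $\mc{B}$. Indeed, each element is given by an $L$-term in finitely many atoms. To compare two such terms, we first decide recursively which of their atoms are equal, and then ask whether the resulting equation is an identity of $V$. An element is an atom just when it equals one of the atoms occurring in a term for it. So we can also recognize atoms and read off their constituents.

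Now suppose that we interpret the symbols of $L'$ as operations on $\mc{B}$, and that we declare certain pairs $(g,\bar b)$ to be \emph{default}, in such a way that $g(\bar b)=g\la\bar b\ra$ for each default pair. Let
\[ Y=A\setminus\{g\la\bar b\ra:(g,\bar b)\text{ is default}\}. \]
Note that $Y\supseteq A_0$. A map $\theta$ from $\mc{B}$ to an $(L\cup L')$-algebra \emph{respects} a pair $(g,\bar b)$ if $\theta(g(\bar b))=g(\theta(\bar b))$.

\begin{lemma}\label{default}
Let $V'$ be a variety in the language $L\cup L'$ which contains the expanded algebra $\mc{B}$ and satisfies the identities of $V$. Suppose that every $L$-homomorphism from $\mc{B}$ to an algebra in $V'$ which respects the default pairs respects all pairs. Then $\mc{B}$ is free in $V'$ with basis $Y$, and so $V'$ is a free expansion of $V$.

If $V$, $L'$, the new operations, and the set of default pairs are computable, then so are $A$, $Y$, and $V'$.
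\end{lemma}

\begin{proof}
By induction on height, $Y$ generates $\mc{B}$. Let $\theta$ be a map from $Y$ to some $\mc{C}\in V'$. We extend $\theta$ to an $L$-homomorphism on $\mc{B}_n$ by recursion on $n$. Since $\mc{B}_n$ is free on $A_n$, it is enough to specify the images of the atoms outside $Y$, and for these we put $\theta(g\la\bar b\ra)=g(\theta(\bar b))$. The resulting $L$-homomorphism $\mc{B}\to\mc{C}$ respects the default pairs, so it is an $(L\cup L')$-homomorphism.

In the computable case, $Y$ is computable by its definition. We decide whether an equation is an identity of $V'$ by evaluating it at distinct elements of $A_0$.
\end{proof}

\subsection{A strict system}\label{strict}

Let $W$ be a variety and $T$ a tree. Let $W_T$ be the variety obtained from $W$ by adding a new $k(|\sigma|)$-ary symbol $f_\sigma$ for each nonempty $\sigma\in T$, together with the identities \eqref{ladder}.

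\begin{theorem}\label{WT}
The variety $W_T$ is a free expansion of $W$, and the $f_\sigma$ form a strict $T$-system in $W_T$.

If $W$ and $T$ are computable, then so is $W_T$. In that case, let $x$ belong to a computable basis of a computable copy of $\mc{F}_{W_T}$. Then any automorphism taking $f_{\la e\ra}(x)$ to $x$ computes a path of $T$ through $\la e\ra$.
\end{theorem}

\begin{proof}
Form $\mc{B}$ as in Section \ref{atoms}, starting from $W$ and the symbols $f_\sigma$. A \emph{position} is a pair $(\sigma,\bar a)$, where $\sigma\in T$ is nonempty and $\bar a\in\mc{B}^{k(|\sigma|)}$.

\medskip
\noindent\textit{Construction.}
By recursion on the height of $\bar a$, and for all $\sigma$ at once, we decide whether $(\sigma,\bar a)$ is reducible and define $f_\sigma(\bar a)$. The position $(\sigma,\bar a)$ is \emph{reducible} if the last entry of $\bar a$ is an atom $f_\tau\la\bar b\ra$ such that
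\[ \tau^-=\sigma,\qquad(\tau,\bar b)\text{ is irreducible},\qquad\pi_\tau(\bar b)=\bar a. \]
This makes sense because $\bar b$ has smaller height than $\bar a$, and $\pi_\tau(\bar b)$ involves only values of the operations at initial segments of $\bar b$. We call $(\tau,\bar b)$ the \emph{witness}; it is determined by $\bar a$. As $|\tau|\geq2$, the tuple $\bar b$ has at least two entries. Put
\[
f_\sigma(\bar a)=
\begin{cases}
\text{the last entry of }\bar b^- & \text{if $(\sigma,\bar a)$ is reducible with witness }(\tau,\bar b),\\
f_\sigma\la\bar a\ra & \text{if $(\sigma,\bar a)$ is irreducible.}
\end{cases}
\]
The default pairs are those in the second case.

\noindent\textit{End construction.}
\medskip

Call a position $(\tau,\bar b)$ a \emph{child} of $(\sigma,\bar a)$ if $\tau^-=\sigma$ and $\pi_\tau(\bar b)=\bar a$. The next claim says that reducibility obeys the usual rule for the winning positions of a two-player game.

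\begin{claim}\label{game}
A position is reducible if and only if it has an irreducible child. Any such child is its witness.
\end{claim}

\begin{proof}
A witness is an irreducible child. Conversely, if $(\tau,\bar b)$ is an irreducible child of $(\sigma,\bar a)$, then the last entry of $\bar a$ is $f_\tau(\bar b)=f_\tau\la\bar b\ra$. So $(\sigma,\bar a)$ is reducible with witness $(\tau,\bar b)$.
\end{proof}

\begin{claim}
$\mc{B}$ satisfies \eqref{ladder}.
\end{claim}

\begin{proof}
We show that $\pi_{\sigma^-}(\pi_\sigma(\bar a))=\bar a^-$ by induction on $|\sigma|\geq2$.

Suppose first that $(\sigma,\bar a)$ is irreducible. By Claim \ref{game}, it is the witness for $(\sigma^-,\pi_\sigma(\bar a))$. So $f_{\sigma^-}(\pi_\sigma(\bar a))$ is the last entry of $\bar a^-$, which means that the two sides have the same last entry. If $|\sigma|\leq3$, there are no other entries. If $|\sigma|\geq4$, the other entries on the left form the tuple $\pi_{\sigma^{---}}(\pi_{\sigma^{--}}(\bar a^-))$. This is $\bar a^{--}$ by the induction hypothesis for $\sigma^{--}$.

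Now suppose that $(\sigma,\bar a)$ is reducible, with witness $(\tau,\bar b)$. Since $\bar a=\pi_\tau(\bar b)$ and $|\tau|\geq3$, we have
\[ \bar a^-=\pi_{\sigma^-}(\bar b^-). \]
So it is enough to show that $\pi_\sigma(\bar a)=\bar b^-$. The last entries agree by the definition of $f_\sigma(\bar a)$. If $|\sigma|=2$, there are no other entries. If $|\sigma|\geq3$, the other entries of $\pi_\sigma(\bar a)$ form the tuple $\pi_{\sigma^{--}}(\bar a^-)=\pi_{\sigma^{--}}(\pi_{\sigma^-}(\bar b^-))$. This is $\bar b^{--}$ by the induction hypothesis for $\sigma^-$.
\end{proof}

\begin{claim}
$\mc{B}$ is free in $W_T$ with basis $Y$, and $W_T$ is a free expansion of $W$.
\end{claim}

\begin{proof}
We apply Lemma \ref{default}. Let $\theta$ be a homomorphism, in the language of $W$, from $\mc{B}$ to some $\mc{C}\in W_T$, and suppose that $\theta$ respects the default pairs. We show that it respects $(f_\sigma,\bar a)$ by induction on the height of $\bar a$. We may assume that $(\sigma,\bar a)$ is reducible, with witness $(\tau,\bar b)$. By the induction hypothesis, $\theta(\bar a)=\pi_\tau(\theta(\bar b))$. Since $\mc{C}$ satisfies \eqref{ladder}, $f_\sigma(\theta(\bar a))$ is the last entry of $\theta(\bar b)^-$, and this is $\theta(f_\sigma(\bar a))$.
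\end{proof}

\begin{claim}\label{switch}
Let $x\in A_0$, and let $\varphi$ be an automorphism of $\mc{B}$ with $\varphi(f_{\la e\ra}(x))=x$. Then $T$ has a path through $\la e\ra$.
\end{claim}

\begin{proof}
For a position $p=(\sigma,\bar a)$, let $\varphi p=(\sigma,\varphi(\bar a))$. This permutation of the positions maps the children of $p$ onto the children of $\varphi p$. Say that $p$ is \emph{switched} if exactly one of $p$ and $\varphi p$ is reducible.

The position $(\la e\ra,x)$ is irreducible because $x\in A_0$. The position $(\la e\ra,\varphi(x))$ is reducible because $f_{\la e\ra}(\varphi(x))=x$ is not the default value. So $(\la e\ra,x)$ is switched.

Every switched position $p$ has a switched child. Indeed, suppose that $p$ is reducible and $\varphi p$ is not. By Claim \ref{game}, $p$ has an irreducible child $q$, while all children of $\varphi p$, including $\varphi q$, are reducible. If instead $\varphi p$ is reducible and $p$ is not, then $\varphi p$ has an irreducible child $\varphi q$, and the child $q$ of $p$ is reducible. In both cases $q$ is switched.

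We obtain an infinite sequence of switched positions, each a child of the one before. Their first coordinates form a path through $\la e\ra$.
\end{proof}

Since the primitive elements form one orbit, Claim \ref{switch} shows that the system is strict.

If $W$ and $T$ are computable, then the construction is effective, so $W_T$ and $Y$ are computable by Lemma \ref{default}. Given $\varphi$, we can find the path in Claim \ref{switch} by searching for a switched child at each step. Finally, a computable bijection between computable bases of two computable copies of $\mc{F}_{W_T}$ extends to a computable isomorphism. So the last statement of the theorem transfers from $\mc{B}$ to any such copy.
\end{proof}

\section{Finitely axiomatized varieties}\label{finite}

\subsection{Reducing to finitely many identities}

The idea of using auxiliary symbols to obtain a finite axiomatization goes back to Kleene \cite{Kl}, and was developed for equational specifications by Bergstra and Tucker \cite{BT}. Coding several operations by non-overlapping terms in one binary operation is also a known technique; see McNulty \cite{Mc}. What we need in addition is control over bases.

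For a variety $U$, let $U_d$ be obtained by adding a constant symbol $d$ and no new identities. If $a\in\mc{F}_U$, then a set $Z$ is a $U_d$-basis of $(\mc{F}_U,a)$ exactly when $a\notin Z$ and $Z\cup\{a\}$ is a $U$-basis. Thus
\begin{equation}\label{constant}
(\mc{F}_U,a)\cong\mc{F}_{U_d}\quad\Longleftrightarrow\quad a\text{ is primitive in }\mc{F}_U.
\end{equation}
In particular $U_d$ is a free expansion of $U$, and it is computable if $U$ is.

\begin{theorem}\label{expansion}
Every computable variety $V$ has a computable free expansion $U$ with the following properties.
\begin{enumerate}
\item There is a binary term $\circ$ of $U_d$ such that every operation of $U_d$ is given by a term in $\circ$, and $U_d$ is finitely axiomatized in the language $\{\circ\}$.
\item There is a computable copy of $\mc{F}_U$ with a computable $U$-basis $Y$ and a computable $V$-basis $A\supseteq Y$, such that $A\setminus Y$ is $\Sigma^0_2$-definable.
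\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be the language of $V$. We introduce a finite set $L'$ of new symbols, and the axioms of $U$, in three steps.

\medskip
\noindent\textit{An evaluator.}
We use a constant $0$, a unary symbol $S$, and binary symbols $c$ and $E$. The \emph{numerals} are the terms $\underline n=S^n(0)$. Write
\[ [x_1,\ldots,x_k]=c(x_1,c(x_2,\ldots c(x_k,0)\ldots)), \]
with $[\,]=0$. An \emph{expression} is either an $L$-term in the variables $v_0,v_1,\ldots$ or a finite list $(t_1,\ldots,t_k)$ of such terms. Fix a computable bijection between the expressions and $\omega$, and let $\code{\varepsilon}$ be the numeral corresponding to the expression $\varepsilon$. For a $k$-ary symbol $o\in L$, write $\code{o}$ for $\code{o(v_0,\ldots,v_{k-1})}$. Our first axioms define the old operations from the new ones:
\begin{equation}\tag{D}
o(\bar x)=E(\code{o},[\bar x])\qquad(o\in L).
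\end{equation}
We want the following schemes to hold, though we do not take them as axioms:
\begin{align}
E(\code{v_0},c(x,w))&=x,\tag{E1}\\
E(\code{v_{i+1}},c(x,w))&=E(\code{v_i},w),\tag{E2}\\
E(\code{(\,)},w)&=0,\tag{E3}\\
E(\code{(t,\bar s)},w)&=c\big(E(\code{t},w),E(\code{(\bar s)},w)\big),\tag{E4}\\
E(\code{o(\bar s)},w)&=E\big(\code{o},E(\code{(\bar s)},w)\big),\tag{E5}\\
E(\code{s},w)&=E(\code{t},w)\quad\text{for each identity $s=t$ of $V$}.\tag{E6}
\end{align}
If $L$ is empty, we omit (E5).

\medskip
\noindent\textit{Enumerating the schemes.}
The instances of each scheme are obtained from a single equation by substituting a tuple of numerals, which ranges over a nonempty computable set. Such a set is the range of a tuple of primitive recursive functions. Introduce symbols $g_1,\ldots,g_r$ with axioms of the form
\begin{equation}\tag{R}
g_i(\bar x,0)=s_i(\bar x),\qquad g_i(\bar x,S(y))=s_i'(\bar x,y,g_i(\bar x,y)),
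\end{equation}
where $s_i$ and $s_i'$ are terms in $0,S,g_1,\ldots,g_{i-1}$. We choose these so that each of our finitely many primitive recursive functions is computed on numerals by a term. We also take $g_1$ to be a unary symbol $N$, with $N(0)=0$ and $N(S(y))=N(y)$.

For each scheme (E$j$) we now have terms $\lambda_j(y,x,w)$ and $\rho_j(y,x,w)$ in $0,S,c,E,g_1,\ldots,g_r$ such that, modulo (R), the instances of (E$j$) are exactly the equations $\lambda_j(\underline n,x,w)=\rho_j(\underline n,x,w)$ for $n\in\omega$. Add a symbol $h_j$ and the two axioms
\begin{equation}\tag{H}
h_j(0,y,x,w)=\lambda_j(y,x,w),\qquad h_j(N(y),y,x,w)=\rho_j(y,x,w).
\end{equation}

\medskip
\noindent\textit{One operation.}
The last new symbol is a ternary symbol $m$. List all symbols of $L'$, including $m$, as $q_1,\ldots,q_n$. In this step we treat $0$ as a unary operation with constant value. Let $k_i\geq1$ be the arity of $q_i$, and let $k_{n+1}=1$. Define terms in a binary product by
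\[ \sq(x)=x\cdot x,\qquad \ell(x_1)=x_1,\qquad \ell(x_1,\ldots,x_{k+1})=\ell(x_1,\ldots,x_k)\cdot\sq(x_{k+1}), \]
and, for $1\leq i\leq n+1$,
\[ r_i(x_1,\ldots,x_{k_i})=x_1\cdot\sq\big(\ell(x_1,\ldots,x_{k_i})\cdot\sq^i(x_1)\big), \]
where $\sq^i$ is the $i$th iterate of $\sq$. Let $r_i^z$ be the term obtained from $r_i$ by reading each product $x\cdot y$ as $m(x,y,z)$. The last axioms are
\begin{equation}\tag{M}
m(x_1,r_i^z(\bar x),z)=q_i(\bar x)\quad(i\leq n),\qquad m(x_1,r^z_{n+1}(x_1),z)=z.
\end{equation}

Let $U$ be the variety defined by (D), (R), (H), and (M).

\begin{claim}\label{consequences}
$U$ satisfies \textup{(E1)--(E6)}, the identities of $V$, and the identities
\begin{equation}\label{eval}
\begin{aligned}
E(\code{t},w)&=t\big(E(\code{v_0},w),E(\code{v_1},w),\ldots\big),\\
E(\code{(t_1,\ldots,t_k)},w)&=[E(\code{t_1},w),\ldots,E(\code{t_k},w)].
\end{aligned}
\end{equation}
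\end{claim}

\begin{proof}
Since $N(\underline n)=0$, putting $y=\underline n$ in (H) gives the schemes. The second line of \eqref{eval} follows from (E3) and (E4). The first line then follows from (E5) and (D), by induction on $t$. By (E1) and (E2), $E(\code{v_i},[x_0,\ldots,x_k])=x_i$ for $i\leq k$. So putting $w=[x_0,\ldots,x_k]$ in (E6), for $k$ large enough, gives the identities of $V$.
\end{proof}

\begin{claim}
Statement \textup{(1)} holds with $x\circ y=m(x,y,d)$.
\end{claim}

\begin{proof}
Putting $z=d$ in (M) expresses $d$ and each symbol of $L'$ by a term in $\circ$. Then (D) does the same for the symbols of $L$.

Take the finitely many identities (R), (H), (M), and $x\circ y=m(x,y,d)$, and replace each symbol of $L'\cup\{d\}$ by its term in $\circ$. Add the two identities saying that the terms for $0$ and $d$ have constant value. All of these hold in $U_d$. Conversely, given an operation $\circ$ which satisfies them, interpret $L'\cup\{d\}$ by these terms and $L$ by (D). The result is an algebra in $U_d$ in which $m(x,y,d)$ is the given operation.
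\end{proof}

It remains to build the free algebra of $U$. Form $\mc{B}$ from $V$ and $L'$ as in Section \ref{atoms}.

\medskip
\noindent\textit{Construction.}
We define the new operations in the following order. Every pair not covered by one of the listed cases is default.

\smallskip
(a) All pairs for $0$, $S$, and $c$ are default. So $S$ and $c$ are injective and increase height, $0$ is not in the range of $S$, and the numerals are distinct.

\smallskip
(b) Define $E(\code{v_i},b)$ by recursion on $i$, using (E1) or (E2) if $b$ is in the range of $c$, and the default value otherwise. If $\varepsilon$ is an expression other than a variable, define $E(\code{\varepsilon},b)$ by \eqref{eval}.

Then (E1), (E2), and \eqref{eval} hold in $\mc{B}$. They imply (E3), (E4), and (D), and (E5) follows from \eqref{eval} and (D). The scheme (E6) holds by \eqref{eval}, because $\mc{B}\in V$.

\smallskip
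(c) Define $g_1,\ldots,g_r$ in turn, by recursion on the height of the last argument. We use (R) when that argument is $0$ or is in the range of $S$.

Then (R) holds. Moreover, $N(b)=0$ only if $b$ is a numeral. Indeed, we can write $b=S^j(a)$ with $a$ outside the range of $S$, and if $a\neq0$ then $N(b)=N\la a\ra\neq0$.

\smallskip
(d) Let $h_j(z,y,x,w)$ be $\lambda_j(y,x,w)$ if $z=0$, and $\rho_j(y,x,w)$ if $z=N(y)$. If both cases apply, then $y$ is a numeral, and the two values agree because $\mc{B}$ satisfies (R) and (E$j$). So $h_j$ is well defined and (H) holds.

\smallskip
(e) Let $r_i\la\bar a;z\ra$ be the element obtained from $r_i(\bar a)$ by reading each product $x\cdot y$ as the atom $m\la x,y,z\ra$. This element has greater height than $\bar a$. It determines $i$ and $\bar a$: we read off $a_1$ and the value of $\sq^i(a_1)$, which determine $i$ because the iterates increase in height, and we then recover $\bar a$ from the value of $\ell(\bar a)$.

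If $b=r_i\la\bar a;z\ra$, let $m(a_1,b,z)$ be $q_i(\bar a)$ if $i\leq n$, and $z$ if $i=n+1$. As $q_i$ may be $m$, this is a recursion on the height of the second argument.

\noindent\textit{End construction.}

\begin{claim}\label{inner}
Each application of $m$ in the evaluation of $r_i^z(\bar a)$ is default. Hence $r_i^z(\bar a)=r_i\la\bar a;z\ra$, and $\mc{B}$ satisfies \textup{(M)}.
\end{claim}

\begin{proof}
If $m(a,b,z)$ is not default, then $b=m\la a,b',z\ra$ for some $b'$ of greater height than $a$. So $b\neq a$, and $b$ is not of the form $m\la v,v,z\ra$. Therefore $m(v,v,z)$ is always default, and so is $m(a,m(v,v,z),z)$. Every product in $r_i$ has one of the forms $v\cdot v$ and $a\cdot(v\cdot v)$.
\end{proof}

Thus $\mc{B}\in U$.

\begin{claim}
Let $\theta$ be an $L$-homomorphism from $\mc{B}$ to some $\mc{C}\in U$ which respects the default pairs. Then $\theta$ respects all pairs.
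\end{claim}

\begin{proof}
We follow the order of the construction. By (a), $\theta$ preserves $0$, $S$, and $c$, and hence the numerals. By Claim \ref{consequences}, $\mc{C}$ satisfies (E1), (E2), and \eqref{eval}. So $\theta$ preserves each value $E(\code{v_i},b)$, by induction on $i$, and then it preserves all other values of $E$. Since $\mc{C}$ satisfies (R), $\theta$ preserves each $g_i$, by induction on $i$ and on the height of the last argument. It therefore preserves the terms $\lambda_j$ and $\rho_j$, and so by (H) it preserves $h_j$.

For $m$ we use induction on the height of the second argument. Consider a non-default value $m(a_1,b,z)$, with $b=r_i\la\bar a;z\ra$. By Claim \ref{inner}, $\theta(b)=r_i^{\theta(z)}(\theta(\bar a))$. Since $\mc{C}$ satisfies (M), the value $m(\theta(a_1),\theta(b),\theta(z))$ is $q_i(\theta(\bar a))$ if $i\leq n$, and $\theta(z)$ if $i=n+1$. In the first case $q_i(\theta(\bar a))=\theta(q_i(\bar a))$, by the previous paragraph or by the induction hypothesis. So in both cases the value is $\theta(m(a_1,b,z))$.
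\end{proof}

The construction is effective. By Lemma \ref{default}, $U$ is a computable free expansion of $V$, with computable bases $Y\subseteq A$. Finally, $A\setminus Y$ is the set of values $g(\bar b)$ at default pairs. For each $g\in L'$, the tuples $\bar b$ for which $(g,\bar b)$ is not default are $\Sigma^0_1$-definable: this is clear from (a)--(d), and for $m$ it follows from Claim \ref{inner}. So $A\setminus Y$ is $\Sigma^0_2$-definable.
\end{proof}

\subsection{A free algebra of high Scott rank}

\begin{proof}[Proof of Theorems \ref{main} and \ref{over W}]
Let $W$ be as in Theorem \ref{over W}. For Theorem \ref{main}, let $W$ be the variety of sets. With $T_e$ as in Section \ref{index sets}, let
\[ T=\{\la\ra\}\cup\{\la e\ra^\frown\sigma:e\in\omega,\ \sigma\in T_e\}. \]
By Theorem \ref{WT}, $W_T$ is computable. Apply Theorem \ref{expansion} to $W_T$ to get $U$, and let $V=U_d$. We view $V$ in the language consisting of $\circ$ and the symbols of $W$. It is computable. It is finitely axiomatized, since we need only add the definitions of the finitely many symbols of $W$ to the axioms for $\circ$. It is a free expansion of $W$, so $\mc{F}_V$ is an expansion of $\mc{F}_W$. By Theorem \ref{WT} and Lemma \ref{preserve}, the $f_\sigma$ form a strict $T$-system in both $U$ and $V$.

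Let $\mc{F}$ be the computable copy of $\mc{F}_U$ from Theorem \ref{expansion}(2), with $U$-basis $Y=\{x_0,x_1,\ldots\}$ and $W_T$-basis $A\supseteq Y$. Consider the uniformly computable algebras
\[ \mc{C}_e=(\mc{F},f_{\la e\ra}(x_0))\in V. \]

(1) By \eqref{constant}, $\mc{C}_e\cong\mc{F}_V$ if and only if $f_{\la e\ra}(x_0)$ is primitive in $\mc{F}$. By Lemma \ref{path} and strictness, this happens if and only if $[T_e]\neq\varnothing$. So $I(\mc{F}_V)$ is $\Sigma^1_1$ $m$-complete.

(2) The ranks of the well-founded $T_e$ are unbounded in $\ck$. So Theorem \ref{lower} applies to $V$ with $\alpha=\ck$, and $\mc{F}_V$ has no $\Sigma^0_{\ck+2}$ Scott sentence. It has a $\Pi^0_{\ck+2}$ Scott sentence by Theorem \ref{nadel}.

(3) Let $P=[T_e]\neq\varnothing$, so that $\mc{C}_e$ is a computable copy of $\mc{F}_V$. From a member of $P$, Lemma \ref{path} lets us compute an enumeration $y_0,y_1,\ldots$ of a basis of $\mc{F}$ with $y_0=f_{\la e\ra}(x_0)$. Then $\{y_1,y_2,\ldots\}$ is a basis of $\mc{C}_e$. To decide whether an element belongs to it, write that element as a term in some $y_0,\ldots,y_j$ and check whether it equals one of $y_1,\ldots,y_j$.

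Conversely, let $Z$ be a basis of $\mc{C}_e$. Then $Z\cup\{f_{\la e\ra}(x_0)\}$ is a basis of $\mc{F}$. By matching it with $Y$, we compute from $Z$ an automorphism of $\mc{F}$ which takes $f_{\la e\ra}(x_0)$ to $x_0$. This is also an automorphism of the reduct of $\mc{F}$ to the language of $W_T$, which has the computable basis $A\ni x_0$. By Theorem \ref{WT}, $Z$ computes a member of $P$.
\end{proof}

\section{Free algebras at other levels}\label{other levels}

When the tree is well-founded, reducibility is definable, and this gives an upper bound matching Theorem \ref{lower}. We use the following observation.

\begin{lemma}\label{upper}
Let $\alpha\geq1$. If some basis $Y$ of $\mc{F}_V$ is $\Pi^0_\alpha$-definable, then $\mc{F}_V$ has a $\Pi^0_{\alpha+2}$ Scott sentence.
\end{lemma}

\begin{proof}
Any tuple has the form $\bar t(\bar y)$, where $\bar y$ is a tuple of distinct elements of $Y$. Every automorphism preserves $Y$, and every permutation of $Y$ extends to an automorphism. So the orbit of $\bar t(\bar y)$ consists of the tuples $\bar t(\bar z)$, where $\bar z$ is a tuple of distinct elements of $Y$. This is a $\Sigma^0_{\alpha+1}$ condition, and Theorem \ref{montalban}(1) applies.
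\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
Let $T$ be a tree whose root has rank $\alpha$, let $W$ be the variety of sets, and let $\mc{B}$ be the free algebra of $W_T$ built in Theorem \ref{WT}. Every element of $\mc{B}$ is an atom.

For nonempty $\sigma\in T$, define $\iota_\sigma$ by recursion on rank:
\[ \iota_\sigma(\bar x)\;=\;\bigwedge_{\tau\in T,\ \tau^-=\sigma}\forall\bar z\,\big(\pi_\tau(\bar z)\neq\bar x\vee\neg\iota_\tau(\bar z)\big). \]
For a leaf this is the formula ``true''. The formula $\iota_\sigma$ is $\Pi^0_{\rk(\sigma)}$, and by Claim \ref{game} it holds of $\bar a$ exactly when $(\sigma,\bar a)$ is irreducible. So the basis $Y$ of $\mc{B}$ is defined by the $\Pi^0_\alpha$ formula
\begin{equation}\label{basis}
\bigwedge_{\sigma\in T,\ \sigma\neq\la\ra}\forall\bar z\,\big(f_\sigma(\bar z)\neq y\vee\neg\iota_\sigma(\bar z)\big).
\end{equation}
By Lemma \ref{upper}, $\mc{B}$ has a $\Pi^0_{\alpha+2}$ Scott sentence.

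Next we check that the system is faithful. Let $T'=\omega^{<\omega}$, and let $\mc{B}'$ be the algebra built for $T'$ from the same set $A_0$. We may identify $\mc{B}$ with the set of atoms of $\mc{B}'$ which involve only symbols $f_\sigma$ with $\sigma\in T$. By induction on height, a position of $\mc{B}$ is reducible in $\mc{B}$ if and only if it is reducible in $\mc{B}'$, with the same witness. So $\mc{B}$ is a subalgebra of the reduct of $\mc{B}'$. Hence every identity of $W_{T'}$ in the language of $W_T$ is an identity of $W_T$, and the converse is clear. The system in $W_{T'}$ is faithful because $T'$ has no leaves, and so the system in $W_T$ is faithful as well.

For each $\beta<\alpha$, some $\la e\ra\in T$ has rank at least $\beta$. By Theorem \ref{lower}, $\mc{B}$ has no $\Sigma^0_{\alpha+2}$ Scott sentence. This proves the first statement.

Now let $\alpha$ be infinite and computable, and choose $T$ to be computable. Apply Theorem \ref{expansion} to $W_T$ to get $U$, and let $V=U_d$, in the language $\{\circ\}$. If $\beta<\alpha$ then $1+\beta<\alpha$. So by Lemma \ref{preserve} and Theorem \ref{lower}, $\mc{F}_V$ has no $\Sigma^0_{\alpha+2}$ Scott sentence.

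Take $Y\subseteq A$ in $\mc{F}_U$ as in Theorem \ref{expansion}(2). As $A$ is a $W_T$-basis, it is defined by \eqref{basis}. Since $A\setminus Y$ is $\Sigma^0_2$-definable, $Y$ is $\Pi^0_\alpha$-definable. Interpreting $d$ as a member of $Y$ gives a copy of $\mc{F}_V$ with the $\Pi^0_\alpha$-definable basis $Y\setminus\{d\}$. By Lemma \ref{upper}, $\mc{F}_V$ has a $\Pi^0_{\alpha+2}$ Scott sentence.
\end{proof}

\end{document}
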